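\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\UT}{UT}
\newcommand{\Fp}{{\mathbb F}_p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Free pro-$p$ groups and self-similar groups of\\ positive Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering a question of Fari\~na-Asategui, we construct level-transitive groups of $p$-adic tree automorphisms which have Hausdorff dimension arbitrarily close to $1$ but are not weakly branch. They are free pro-$p$ groups, and are self-replicating, so they also refute the recent assertion that every self-similar group of positive dimension is weakly branch. We also show that a theorem of Ab\'ert and Vir\'ag on normal subgroups in dimension $1$ extends to all level-transitive groups which are self-similar or have dimension greater than $1/p$.
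\end{abstract}

\section{Introduction}\label{sect:intro}

For a group of automorphisms of a rooted tree there are two standard notions of largeness. One, positive Hausdorff dimension, concerns the orders of the finite groups induced on the levels. The other, being weakly branch, asks for elements of arbitrarily small support. The two are widely expected to go together under natural hypotheses; the best-known instance is Boston's conjecture on just infinite pro-$p$ groups \cite[Problem 9]{boston}. We consider here the hypothesis of self-similarity.

Fix a prime $p$, identify $X=\{0,\ldots,p-1\}$ with $\Fp$, and let $T$ be the tree of finite words over $X$, with root $\emptyset$ and levels $X^n$. Automorphisms act on the right. The {\em section} $g|_v$ of an automorphism $g$ at a vertex $v$ is the automorphism defined by $(vw)^g=v^gw^{g|_v}$. Let $W$ be the group of {\em $p$-adic automorphisms}, that is, those whose sections all act on $X$ by translations. This is a Sylow pro-$p$ subgroup of the automorphism group of $T$. Write $\pi_n(g)$ for the permutation of $X^n$ induced by $g$, and $\St_G(n)$ for the kernel of $\pi_n$ on a subgroup $G$. By \cite{bs}, the {\em Hausdorff dimension} of a closed subgroup $G$ of $W$ is given by
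$$\hdim G=\liminf_{n\to\infty}\frac{\log_p|\pi_n(G)|}{1+p+\cdots+p^{n-1}}.$$

The group $G$ is {\em level-transitive} if it is transitive on each $X^n$. It is {\em weakly branch} if in addition, for every vertex $v$, some non-identity element of $G$ fixes all vertices outside the subtree $vT$. It is {\em self-similar} if it contains all sections of its elements. A level-transitive self-similar group $G$ is {\em self-replicating} (or {\em fractal}) if the map $g\mapsto g|_0$ from $\St_G(1)$ to $G$ is onto.

Ab\'ert and Vir\'ag \cite[Theorem 7]{av} proved that in a closed level-transitive group of dimension $1$, every non-trivial closed normal subgroup has full dimension. They asked whether positive dimension suffices. Fari\~na-Asategui \cite[Question 2]{fa2} asked further whether a closed level-transitive group of positive dimension must be weakly branch. He gave counterexamples to both statements, but these are not self-similar and have dimension at most $1/p$, and he asked for counterexamples of dimension close to $1$ \cite[Remark 5.2]{fa2}. For self-similar groups, it is asserted in \cite[Lemma 5.1 and Proposition 5.4]{fa2} that both statements are true.

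Our main theorem shows that the second statement fails, even for self-replicating groups of dimension close to $1$.

\begin{theorem}\label{main}
Let $p$ be a prime and $0\leq\alpha<\beta\leq 1$. There is a closed self-replicating subgroup $G$ of $W$ with $\alpha<\hdim G<\beta$ such that
\begin{enumerate}
\item[(1)] $G$ is a free pro-$p$ group of countably infinite rank;
\item[(2)] no non-identity element of $G$ fixes pointwise any subtree $vT$.
\end{enumerate}
In particular, $G$ is not weakly branch.
\end{theorem}

Since this contradicts \cite[Lemma 5.1]{fa2}, we indicate where the difficulty lies. The proof of that lemma shows, correctly, that many elements of the finite group $\pi_n(G)$ are supported below a given vertex $v$. It then identifies these with the images under $\pi_n$ of the elements of $G$ supported below $v$. However, an element of $\pi_n(G)$ need not have a lift with the same property, and in our examples no non-identity element does (for $v\neq\emptyset$).

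The answer given in \cite{fa2} to the question of Ab\'ert and Vir\'ag for self-similar groups rests on the same lemma. Our second theorem recovers this answer by another route. It also shows that, with or without self-similarity, finite normal subgroups are the only obstruction.

\begin{theorem}\label{normal}
Let $G$ be a closed level-transitive subgroup of $W$, and $N$ a non-trivial closed normal subgroup of $G$. Then $\hdim N=\hdim G$ in each of the following cases:
\begin{enumerate}
\item[(1)] $N$ is infinite;
\item[(2)] $\hdim G>1/p$;
\item[(3)] $G$ is self-similar.
\end{enumerate}
\end{theorem}

The bound in (2) is sharp, since the examples of \cite[Section 3]{fa2} include a group of dimension $1/p$ with a normal subgroup of order $p$.

To prove Theorem~\ref{main} we build a descending chain of weakly branch groups, each obtained from the last by imposing one condition on all sections. Each stage solves one finite embedding problem, so the intersection is projective, and hence free. The point is that this can be done at an arbitrarily small cost in dimension. For this we use what we call {\em registers} (Definition~\ref{regdef}): homomorphisms to a finite group whose values on the different sections of an element can be chosen independently. We show that a register with values in $\Fp$ can be traded, cheaply, for one with values in a unitriangular group of any given degree, while keeping a spare register for later stages.

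Several ingredients have appeared before. Groups defined by a finite condition on all sections are the groups of finite type of Grigorchuk \cite{grig}. The first group in our chain is one of those used in \cite{fa1} to realise all dimensions by self-similar groups. For $p=2$, Penland and \v{S}uni\'c \cite{ps} exploited the fact that imposing a parity condition on all sections creates new homomorphisms to $\Fp$, and our Claims~\ref{claim:start} and~\ref{claim:many} are of this kind. The proof of Theorem~\ref{normal} uses an antichain argument from the work of Bryant, Kov\'acs and Robinson \cite{bkr} on generation of transitive groups.

Registers are developed in Section~\ref{sect:reg}. We prove Theorem~\ref{main} in Section~\ref{sect:free} and Theorem~\ref{normal} in Section~\ref{sect:normal}, and collect some remarks and questions in Section~\ref{sect:further}.

\section{Self-similar groups and registers}\label{sect:reg}

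We use freely the rules $(gh)|_v=g|_v\,h|_{v^g}$ and $g|_{vw}=(g|_v)|_w$. Let $\ell\colon W\to\Fp$ be the homomorphism defined by $x^g=x+\ell(g)$ for $x\in X$. An element of $W$ which fixes one point of $X$ fixes all of $X$. For closed $G\leq W$ put
$$b_n(G):=\log_p|\St_G(n):\St_G(n+1)|,$$
so that $\log_p|\pi_n(G)|=b_0(G)+\cdots+b_{n-1}(G)$. We note the following.

(a) If $b_n(G)>0$ then $\St_G(n)$ is transitive on the children of some vertex of $X^n$. Hence, by induction, if $b_n(G)>0$ for all $n$ then $G$ is level-transitive.

(b) If $G_0\geq G_1\geq\cdots$ are closed subgroups with intersection $G$, then by compactness, for each $n$ we have $\pi_n(G_j)=\pi_n(G)$ for all large $j$. So also $b_n(G_j)=b_n(G)$ for all large $j$.

Part (i) of the next lemma is in \cite{fa1}.

\begin{lemma}\label{dim}
\begin{enumerate}
\item[(i)] If $G\leq W$ is closed and self-similar, then the sequence $b_n(G)/p^n$ is non-increasing, with limit $\hdim G$.
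\item[(ii)] If $G_0\geq G_1\geq\cdots$ are closed self-similar subgroups of $W$ with intersection $G$, then $\hdim G=\inf_j\hdim G_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ The map $g\mapsto(g|_x)_{x\in X}$ embeds $\St_G(n+1)/\St_G(n+2)$ in the direct product of $p$ copies of $\St_G(n)/\St_G(n+1)$, so $b_{n+1}(G)\leq p\,b_n(G)$. The ratio defining $\hdim G$ is the average of the numbers $b_i(G)/p^i$ for $i<n$, with weights $p^i$, so it has the same limit.

$(ii)$ Given $n$, for large $j$ we have $b_n(G)/p^n=b_n(G_j)/p^n\geq\hdim G_j$. Thus $\hdim G\geq\inf_j\hdim G_j$, and the reverse inequality is clear.
\end{proof}

The next lemma allows us to ignore self-replication until the end. The last step of its proof is the usual change of transversal for a virtual endomorphism; see \cite[Chapter 2]{nek}.

\begin{lemma}\label{replicate}
Let $G\leq W$ be closed and self-similar, with $\hdim G>0$. Then $G$ has a closed subgroup $K$ with $\hdim K=\hdim G$ which is conjugate in $W$ to a self-replicating group.
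\end{lemma}
\begin{proof}
Define $\phi\colon\St_W(1)\to W$ by $\phi(g)=g|_0$. Put $K_0:=G$ and $K_{j+1}:=\phi(\St_{K_j}(1))$. Thus $K_j$ consists of the sections at the word $0^j$ of those elements of $G$ which fix $0^j$. As $K_1\leq K_0$, the $K_j$ form a descending chain of closed subgroups. Let $K$ be their intersection. By compactness, $\phi(\St_K(1))=K$.

By Lemma~\ref{dim} and (a), $G$ is level-transitive. So for each $v\in X^j$ the sections at $v$ of the elements of $\St_G(j)$ lie in a single $W$-conjugate of $K_j$. It follows that
$$p^j\,b_n(K_j)\geq b_{n+j}(G)\geq p^{n+j}\hdim G.$$
By (b), $b_n(K)\geq p^n\hdim G$ for all $n$. Hence $\hdim K=\hdim G$, and $K$ is level-transitive.

Choose $t\in K$ with $\ell(t)=1$. There is $a\in W$ with $\ell(a)=0$ and $a|_x=a\cdot(t^x|_0)$ for $0\leq x<p$, since this recursion defines $a$ level by level. If $g\in K$ and $x^g=y$, where $0\leq x,y<p$, then $t^xgt^{-y}\in\St_K(1)$, and
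$$(aga^{-1})|_x=a|_x\,g|_x\,(a|_y)^{-1}=a\,\phi(t^xgt^{-y})\,a^{-1}\in aKa^{-1}.$$
So $aKa^{-1}$ is self-similar. Taking $x=y=0$, we see that it is self-replicating.
\end{proof}

For the rest of this section, $G$ is a closed self-similar subgroup of $W$. If $S$ is a closed subgroup of $G$, then
$$G[S]:=\{g\in G: g|_v\in S\mbox{ for all }v\in T\}$$
is again a closed self-similar group. We write $H\leq_\varepsilon G$ to mean that $H$ is a closed self-similar subgroup of $G$ with $\hdim H>\hdim G-\varepsilon$.

For $v\in T$ and $r\in W$, let $v*r$ be the element of $W$ which maps $vw$ to $vw^r$ for each $w\in T$ and fixes all vertices outside $vT$. Then $u*(v*r)=(uv)*r$, and if $r\in\St_W(s)$ then $v*r\in\St_W(s+|v|)$.

\begin{definition}\label{regdef}
Let $\theta\colon G\to Q$ be a continuous homomorphism to a finite group. An element $r$ of $G$ is a {\em writer} of $q\in Q$ if for all $v,w\in T$ we have $v*r\in G$ and
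$$\theta((v*r)|_w)=\begin{cases}q&\mbox{if }w=v,\\ 1&\mbox{if }w\neq v.\end{cases}$$
We call $\theta$ a {\em register} on $G$ if every $q\in Q$ has a writer. It is a register {\em of depth $s$} if every $q\in Q$ has a writer in $\St_G(s)$.
\end{definition}

If $r$ is a writer of $q$ and $g\in G$, then
\begin{equation}\label{write}
\theta\big(((v*r)g)|_w\big)=\begin{cases}q\,\theta(g|_v)&\mbox{if }w=v,\\ \theta(g|_{w'}),\mbox{ where }w'=w^{v*r},&\mbox{if }w\neq v.\end{cases}
\end{equation}
Here $w'=w$ unless both $w$ and $w'$ lie strictly below $v$. In particular, the product of writers of $q$ and $q'$ is a writer of $qq'$. Observe also that if $(\theta,\psi)\colon G\to Q\times Q'$ is a register of depth $s$, then so are $\theta$ and $\psi$.

We first show that a register can be made to obey a condition at every vertex, without disturbing a second register.

\begin{lemma}\label{constrain}
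Let $\theta\colon G\to Q$ be a register of depth $s$, and let $D$ be a subgroup of $Q\times\pi_s(G)$ which projects onto $\pi_s(G)$. Put $S:=\{g\in G:(\theta(g),\pi_s(g))\in D\}$ and $H:=G[S]$. Then
\begin{enumerate}
\item[(i)] $\hdim H\geq\hdim G-p^{-s}\log_p|Q|$;
\item[(ii)] if $(\theta,\psi)\colon G\to Q\times Q'$ is a register of depth $s$, then $\psi$ restricts to a register on $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ For each $q\in Q$ fix a writer $r_q\in\St_G(s)$, with $r_1=1$. Given $g\in G$, put $g_0:=g$ and
$$g_{k+1}:=z_kg_k,\qquad\mbox{where } z_k:=\prod_{v\in X^k}v*r_{q(v)},$$
and $q(v)\in Q$ is chosen so that $(q(v)\theta(g_k|_v),\pi_s(g_k|_v))\in D$. If $|w|\leq k$ then $z_k$ fixes $w$ and $z_k|_w\in\St_G(s)$, so $\pi_s(g_{k+1}|_w)=\pi_s(g_k|_w)$. By (\ref{write}), $\theta(g_{k+1}|_w)$ equals $\theta(g_k|_w)$ if $|w|<k$, and equals $q(w)\theta(g_k|_w)$ if $|w|=k$. So by induction, $g_{k+1}|_w\in S$ whenever $|w|\leq k$.

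Since $z_k\in\St_G(k+s)$, the $g_k$ converge to an element $g'$, which lies in $H$. For the same reason, if $n>s$ then $\pi_n(g)$ is determined by $\pi_n(g')$ and the elements $q(v)$ with $|v|<n-s$. Hence
$$\log_p|\pi_n(G)|\leq\log_p|\pi_n(H)|+(1+p+\cdots+p^{n-s-1})\log_p|Q|,$$
and $(i)$ follows.

$(ii)$ We may take each $r_q$ above to be a writer of $(q,1)$ for $(\theta,\psi)$. Let $a\in Q'$, and let $r\in\St_G(s)$ be a writer of $(1,a)$. Apply the above procedure to $g=r$. As $r\in S$, we may take $z_0=1$. We obtain $r'=\lim_k z_k\cdots z_1r\in H$, and we show that $r'$ is a writer of $a$ for $\psi$ on $H$.

Let $u\in T$. Then $u*r'$ is a limit of elements obtained from $u*r$ by repeated left multiplication by elements $(uv)*r_q$ with $v\neq\emptyset$. So $u*r'\in G$. By (\ref{write}), $\psi((u*r')|_w)$ is $a$ for $w=u$ and is $1$ otherwise, and $\theta((u*r')|_w)=1$ for $w\notin uT$. For $w\notin uT$ the section $(u*r')|_w$ also lies in $\St_G(s)$, so it lies in $S$. For $w\in uT$ it is a section of $r'$, so again lies in $S$. Thus $u*r'\in H$, as required.
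\end{proof}

To make new registers from old ones we use permutation modules. Let $P_m$ be the right $\Fp W$-module with basis $X^m$. For $u,w\in X^m$, let $e_{u,w}\colon W\to\Fp$ be the corresponding matrix entry, so $e_{u,w}(g)$ is $1$ if $u^g=w$ and $0$ otherwise.

\begin{definition}
A function $G\to\Fp$ is {\em linear} if it is the restriction to $G$ of an $\Fp$-linear combination of the functions $e_{u,w}$. A function from $G$ to a finite-dimensional vector space or a matrix group over $\Fp$ is {\em linear} if all its coordinates are linear.
\end{definition}

\begin{example}\label{basic}
The map $\ell=\sum_{x\in X}x\,e_{0,x}$ is a linear register on $W$. A writer of $a\in\Fp$ is the element $r$ with $\ell(r)=a$ and $r|_x=1$ for all $x\in X$.
\end{example}

\begin{remark}\label{linear}
\begin{enumerate}
\item We have $e_{u,w}(g)\,e_{u',w'}(g|_u)=e_{uu',ww'}(g)$. So if $f$ is linear on $G$, then so is $g\mapsto e_{u,w}(g)f(g|_u)$. Summing over $w$, so is $g\mapsto f(g|_u)$.
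\item Suppose that a homomorphism $\theta\colon G\to{\rm GL}_k(\Fp)$ is linear. Then the $G$-module $M=\Fp^k$ is a subquotient of a direct sum $P_m^N$, for some $m$ and $N$. Indeed, as $e_{u,w}=\sum_{x\in X}e_{u0,wx}$, there is a single $m$ such that all entries of $\theta$ are combinations of the $e_{u,w}$ with $u,w\in X^m$. So any element of the abstract group algebra $\Fp G$ which annihilates $P_m$ annihilates $M$. Thus $M$ is a module for the image $A$ of $\Fp G$ in $\End_{\Fp}(P_m)$, and is a quotient of $A^k$. Finally, $A$ is a submodule of $\End_{\Fp}(P_m)$, which as a right $A$-module is a direct sum of copies of $P_m$.
\end{enumerate}
\end{remark}

For a homomorphism $\psi\colon G\to\Fp^N$ and $k\geq0$, define the homomorphism $\psi^{(k)}\colon G\to\Fp^N$ by
$$\psi^{(k)}(g):=\sum_{u\in X^k}\psi(g|_u).$$

\begin{lemma}\label{shift}
Let $(\theta,\psi)\colon G\to Q\times\Fp^N$ be a register of depth $s$, with $\psi$ linear. Then $(\theta,\psi^{(k)})$ is a register of depth $s$, and $\psi^{(k)}$ is a linear register of depth $k$.
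\end{lemma}
\begin{proof}
A writer of $(q,0)$ for $(\theta,\psi)$ is also a writer of $(q,0)$ for $(\theta,\psi^{(k)})$. If $r\in\St_G(s)$ is a writer of $(1,a)$ for $(\theta,\psi)$, then $0^k*r\in\St_G(s+k)$ is a writer of $(1,a)$ for $(\theta,\psi^{(k)})$, because $v0^k\in wX^k$ only if $w=v$. Linearity follows from Remark~\ref{linear}(1).
\end{proof}

If $M$ is a right $\Fp Q$-module, we write the multiplication in $Q\ltimes M$ as $(q,a)(q',a')=(qq',aq'+a')$. We identify $P_m^N$ with $\Fp^N\otimes P_m$.

\begin{lemma}\label{pattern}
Let $(\theta,\psi)\colon G\to Q\times\Fp^N$ be a register of depth $s$, where $\psi$ is a linear register of depth $k$. Let $M$ be an $\Fp Q$-module, viewed as a $G$-module via $\theta$, and suppose that $M=U/U'$ for some $G$-submodules $U'\leq U\leq P_m^N$. Put
$$c(g):=\sum_{u\in X^m}\psi(g|_u)\otimes u^g\in P_m^N\qquad\mbox{and}\qquad S:=\{g\in G:c(g)\in U\}.$$
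Then $S$ is a closed subgroup of $G$. Moreover, if $H:=G[S]$ and $\bar c(g):=c(g)+U'$, then
\begin{enumerate}
\item[(i)] $(\theta,\bar c)\colon H\to Q\ltimes M$ is a register of depth $s$, and $\bar c$ is linear;
\item[(ii)] $\hdim H\geq\hdim G-Np^{-k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The rule for sections of a product gives $c(gh)=c(g)h+c(h)$. So $S$ is a closed subgroup, and $(\theta,\bar c)$ is a continuous homomorphism on $S$.

$(i)$ By Remark~\ref{linear}(1), $c$ is linear. Hence so is $\bar c$, since every linear functional on $U$ extends to $P_m^N$. It remains to find writers in $\St_H(s)$ of the elements $(q,0)$ and $(1,a+U')$, where $q\in Q$ and $a\in U$.

Let $r\in\St_G(s)$ be a writer of $(q,0)$ for $(\theta,\psi)$. Then $\psi$, and hence $c$, vanishes on every section of every $v*r$. So each $v*r$ lies in $H$, and $r$ is a writer of $(q,0)$ for $(\theta,\bar c)$.

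Now let $a=\sum_{u\in X^m}a_u\otimes u\in U$. For each $u$ choose a writer $r_u\in\St_G(s)$ of $(1,a_u)$ for $(\theta,\psi)$, and put $r:=\prod_{u\in X^m}u*r_u$. For any $v\in T$, the element $v*r=\prod_u(vu)*r_u$ lies in $\St_G(|v|+m+s)$. By (\ref{write}), the value of $(\theta,\psi)$ on its section at $vu$ is $(1,a_u)$ for $u\in X^m$, and the value on every other section is $(1,0)$. It follows that $c((v*r)|_w)$ is $a$ if $w=v$, and is $0$ otherwise. So $v*r\in H$, and $r$ is a writer of $(1,a+U')$.

$(ii)$ The group $H$ contains $G[\ker\psi]$. Apply Lemma~\ref{constrain}(i) to $\psi$, with $D=\{0\}\times\pi_k(G)$.
\end{proof}

Replacing $\psi$ by $\psi^{(k)}$ for large $k$, as Lemma~\ref{shift} allows, we obtain the following.

\begin{corollary}\label{extend}
Let $(\theta,\psi)\colon G\to Q\times\Fp^N$ be a register of depth $s$, with $\psi$ linear. Let $M$ be an $\Fp Q$-module which as a $G$-module is a subquotient of some $P_m^N$. Then for every $\varepsilon>0$ there are $H\leq_\varepsilon G$ and a linear function $\bar c\colon H\to M$ such that $(\theta,\bar c)\colon H\to Q\ltimes M$ is a register of depth $s$.
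\end{corollary}

Finally, we record the facts about free pro-$p$ groups that we need; see \cite[Theorem 3.6.2 and Sections 7.6, 7.7]{rz}.

\begin{theorem}\label{facts}
\begin{enumerate}
\item[(i)] A pro-$p$ group $F$ is free if and only if, for every epimorphism $A\to C$ of finite $p$-groups, every continuous epimorphism $F\to C$ lifts to a continuous homomorphism $F\to A$.
\item[(ii)] Closed subgroups of free pro-$p$ groups are free.
\item[(iii)] An open subgroup of index $p$ in a free pro-$p$ group of finite rank $d$ has rank $1+p(d-1)$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{main} -- the free examples}\label{sect:free}

Call a closed self-similar group $G\leq W$ {\em good} if it has a linear register $G\to\Fp$, and $\ell^{(m)}$ vanishes on $G$ for some $m$. The second condition passes to subgroups. We establish four claims, the last of which says that a good group can solve any given embedding problem, at a small cost, and remain good.

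\begin{claim}\label{claim:start}
If $0<d<p^m$, there is a good group of dimension $d/p^m$.
\end{claim}
\begin{proof}
The vectors of $P_m$ with coefficient sum zero form a submodule of dimension $p^m-1$. As $W$ acts on it as a $p$-group, it has submodules $U'<U$ of dimensions $d-1$ and $d$, and $W$ acts trivially on $U/U'$. Apply Lemma~\ref{pattern} to $W$, with $Q$ trivial and $\psi=\ell$ (see Example~\ref{basic}). The resulting group $H$ has a linear register with values in $U/U'\cong\Fp$. Also $\ell^{(m)}(g)$ is the coefficient sum of $c(g)$, so it vanishes on $H$. Thus $H$ is good.

Let $n\geq m$. An element $g\in\St_H(n)$ is determined modulo $\St_H(n+1)$ by the $p^{n-m}$ vectors $c(g|_v)\in U$ with $v\in X^{n-m}$. Every choice of these vectors occurs: take the corresponding element $g$ which has $\ell(g|_w)=0$ whenever $|w|\neq n$. So $b_n(H)=dp^{n-m}$, and $\hdim H=d/p^m$.
\end{proof}

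\begin{claim}\label{claim:many}
Let $G$ be good, and let $(\theta,\psi)\colon G\to Q\times\Fp$ be a register of depth $s$, with $\psi$ linear. For any $N\geq1$ and $\varepsilon>0$ there are $H\leq_\varepsilon G$ and a linear function $\psi'\colon H\to\Fp^N$ such that $(\theta,\psi')\colon H\to Q\times\Fp^N$ is a register of depth $s$.
\end{claim}
\begin{proof}
Suppose that $\ell^{(m)}$ vanishes on $G$. We first show that $P_{m+1}$ has a $2$-dimensional subquotient on which $G$ acts trivially. For $u\in X^m$ put $\hat u:=\sum_{x\in X}ux\in P_{m+1}$. Let $A$ be the span of the vectors $\hat u$, and let $A_0$ consist of the sums $\sum\lambda_u\hat u$ with $\sum\lambda_u=0$. These are submodules, and $A/A_0$ is trivial of dimension $1$. The vector $f:=\sum_{u\in X^m}\sum_{x\in X}x\cdot(ux)$ does not lie in $A$, and for $g\in G$ we have
$$fg-f=-\sum_{u\in X^m}\ell(g|_u)\,\widehat{u^g}.$$
This lies in $A_0$, since $\ell^{(m)}(g)=0$. So $M:=(A+\Fp f)/A_0$ is as required.

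We now use induction on $N$, the case $N=1$ being given. Suppose that $(\theta,\psi_1,\ldots,\psi_N)$ is a register of depth $s$ on $H_1\leq_{\varepsilon/2}G$, with each $\psi_i\colon H_1\to\Fp$ linear. Apply Corollary~\ref{extend} to $H_1$ and the trivial module $M$, with $(\theta,\psi_1,\ldots,\psi_{N-1})$, $\psi_N$ and $\varepsilon/2$ in place of $\theta$, $\psi$ and $\varepsilon$. This replaces $\psi_N$ by a linear function with values in $\Fp^2$, and so gives the claim for $N+1$.
\end{proof}

Let $\UT_k$ be the group of $k\times k$ lower unitriangular matrices over $\Fp$, acting on row vectors.

\begin{claim}\label{claim:ut}
Let $G$ be good, $k\geq1$, $s\geq0$ and $\varepsilon>0$. Then some $H\leq_\varepsilon G$ has a linear register $(\theta,\psi)\colon H\to\UT_k\times\Fp$ of depth $s$.
\end{claim}
\begin{proof}
We use induction on $k$. The group $\UT_1$ is trivial and the constant function $1=e_{\emptyset,\emptyset}$ is linear, so the case $k=1$ follows from Lemma~\ref{shift}.

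Suppose that $(\theta,\psi)$ is as in the claim for $k$, on a group $H_1\leq_{\varepsilon/3}G$. Then $H_1$ is good. Since $\theta$ is linear, Remark~\ref{linear}(2) shows that the $H_1$-module $M=\Fp^k$ is a subquotient of some $P_m^N$. By Claim~\ref{claim:many}, some $H_2\leq_{\varepsilon/3}H_1$ has a linear register
$$(\theta,\psi_0,\psi')\colon H_2\to\UT_k\times\Fp\times\Fp^N$$
of depth $s$. Apply Corollary~\ref{extend} to $H_2$, with $(\theta,\psi_0)$ and $\psi'$ in place of $\theta$ and $\psi$, and with $Q=\UT_k\times\Fp$ acting on $M$ through its first factor. We obtain $H\leq_{\varepsilon/3}H_2$ and a register $((\theta,\psi_0),\bar c)\colon H\to Q\ltimes M$ of depth $s$, with $\bar c$ linear. Under the natural isomorphism $Q\ltimes M\cong\UT_{k+1}\times\Fp$, this register becomes
$$g\mapsto\left(\begin{pmatrix}\theta(g)&0\\ \bar c(g)&1\end{pmatrix},\ \psi_0(g)\right),$$
all of whose coordinates are linear.
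\end{proof}

\begin{claim}\label{claim:lift}
Let $G$ be good, let $\eta\colon E\to\pi_n(G)$ be an epimorphism of finite $p$-groups, and let $\varepsilon>0$. Then there are a good group $H\leq_\varepsilon G$ and a continuous homomorphism $\theta\colon H\to E$ with $\eta(\theta(g))=\pi_n(g)$ for all $g\in H$.
\end{claim}
\begin{proof}
Using its regular representation, we may regard $E$ as a subgroup of $\UT_k$ for some $k$. Choose $s\geq n$ with $p^{-s}\log_p|\UT_k|<\varepsilon/2$. By Claim~\ref{claim:ut}, some $H_1\leq_{\varepsilon/2}G$ has a linear register $(\theta,\psi)\colon H_1\to\UT_k\times\Fp$ of depth $s$. The subgroup
$$D:=\{(e,\pi_s(g)): e\in E,\ g\in H_1,\ \eta(e)=\pi_n(g)\}$$
of $\UT_k\times\pi_s(H_1)$ projects onto $\pi_s(H_1)$. Let $H$ be the corresponding subgroup of $H_1$ given by Lemma~\ref{constrain}. By part (i) of that lemma $H\leq_\varepsilon G$, and by part (ii) $H$ is good. If $g\in H$ then $(\theta(g),\pi_s(g))\in D$. As $s\geq n$, this says that $\theta(g)\in E$ and $\eta(\theta(g))=\pi_n(g)$.
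\end{proof}

We can now construct the group. By Claim~\ref{claim:start} there is a good group $G_0$ with $\alpha<\hdim G_0<\beta$. Choose $\varepsilon_j>0$ with $\sum_{j\geq0}\varepsilon_j<\hdim G_0-\alpha$. Consider triples $(n,B,\eta)$, where $B\leq\pi_n(W)$ and $\eta\colon E\to B$ is an epimorphism of finite $p$-groups. Up to isomorphism of $E$ over $B$, there are countably many of these. List them as $(n_j,B_j,\eta_j)$, for $j\geq0$, so that each occurs infinitely often.

Suppose that the good group $G_j$ has been defined. If $\pi_{n_j}(G_j)=B_j$, let $G_{j+1}\leq_{\varepsilon_j}G_j$ be given by Claim~\ref{claim:lift} applied to $\eta_j$. Otherwise, put $G_{j+1}:=G_j$. Let $F:=\bigcap_jG_j$. Then $F$ is closed and self-similar, and $\alpha<\hdim F<\beta$ by Lemma~\ref{dim}(ii).

To see that $F$ is free, let $\zeta\colon A\to C$ be an epimorphism of finite $p$-groups and $f\colon F\to C$ a continuous epimorphism. For some $n$ we have $f=\bar f\circ\pi_n$, where $\bar f$ is a homomorphism defined on $B:=\pi_n(F)$. Put $E:=\{(a,b)\in A\times B:\zeta(a)=\bar f(b)\}$, and let $\eta\colon E\to B$ be the projection, which is onto. By (b) of Section~\ref{sect:reg}, $\pi_n(G_j)=B$ for all large $j$. So Claim~\ref{claim:lift} was applied to $(n,B,\eta)$ at some stage, and by restriction there is a continuous homomorphism $\theta\colon F\to E$ with $\eta\circ\theta=\pi_n$. The first coordinate of $\theta$ is a lift of $f$. By Theorem~\ref{facts}(i), $F$ is a free pro-$p$ group.

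By Lemma~\ref{replicate}, some closed subgroup of $F$ is conjugate in $W$ to a self-replicating group $G$ with $\hdim G=\hdim F$. By Theorem~\ref{facts}(ii), $G$ is free.

Next we prove (2). Any two non-trivial closed normal subgroups of a free pro-$p$ group meet non-trivially. For otherwise they commute, and as both are torsion-free we obtain a closed subgroup ${\mathbb Z}_p\times{\mathbb Z}_p$, which is not free. Now for $x\in X$, let $N_x$ be the kernel of the homomorphism $g\mapsto g|_x$ on the free pro-$p$ group $\St_G(1)$. The $N_x$ have trivial intersection, so one of them is trivial. They are conjugate in $G$, so all are trivial. Suppose that $g\in G$ fixes $vT$ pointwise, where $v=xv'$ with $x\in X$. Then $g\in\St_G(1)$, and $g|_x$ is an element of $G$ which fixes $v'T$ pointwise. By induction on $|v|$ we have $g|_x=1$, so $g\in N_x=1$.

It remains to find the rank of $G$, which is at most countable as $W$ is countably based. A procyclic subgroup of $W$ induces a group of order at most $p^n$ on $X^n$, so has dimension $0$. Thus the rank is at least $2$. Since $G$ is self-replicating and $N_0=1$, the group $G$ is isomorphic to its open subgroup $\St_G(1)$ of index $p$. By Theorem~\ref{facts}(iii) the rank is infinite, and Theorem~\ref{main} is proved. $\Box$

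\section{Proof of Theorem~\ref{normal} -- normal subgroups}\label{sect:normal}

Let $\omega(t)$ be the largest size of an antichain in $\{0,\ldots,p-1\}^t$, ordered coordinatewise. By \cite{btk}, the tuples with coordinate sum $\lfloor t(p-1)/2\rfloor$ form an antichain of this size. So $\omega(t)/p^t\to0$ as $t\to\infty$, for example by the central limit theorem. The following bound is essentially from \cite{bkr}; we include a proof.

\begin{lemma}\label{gens}
Let $P$ be a finite $p$-group acting transitively on a set $\Omega$ of size $p^t$. Then every submodule of $\Fp\Omega$ is generated by at most $\omega(t)$ elements.
\end{lemma}
\begin{proof}
Given a labelling of $\Omega$ by $\{0,\ldots,p-1\}^t$, define the {\em height} $h(Y)$ of a non-empty set $Y\subseteq\Omega$ to be the lexicographically greatest label in $Y$. We show by induction on $t$ that there is a bijective labelling with the following property.

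\smallskip
(*) If $h(Y)\leq e$ coordinatewise, then $h(Y^z)=e$ for some $z\in P$.
\smallskip

\noindent
This is trivial for $t=0$. For $t>0$, let $P'$ be a maximal subgroup of $P$ containing a point stabiliser, and let $g\in P\setminus P'$. Then $P'$ is normal of index $p$, and its orbits are $\Omega_i=\Omega_0^{g^i}$ for $0\leq i<p$, permuted cyclically by $g$. Label $\Omega_0$ by induction, using $P'$. If $\xi\in\Omega_0$ has label $e'$, give $\xi^{g^i}$ the label $(i,e')$.

Suppose that $h(Y)=(j,e')\leq(k,e'')$. The set $Y^{g^{-j}}\cap\Omega_0$ has height $e'$ in $\Omega_0$, so some $y\in P'$ maps it to a set of height $e''$. Put $z:=g^{-j}yg^k$. For $i\leq j$, the element $z$ maps $\Omega_i$ to $\Omega_{i+k-j}$, where $0\leq i+k-j\leq k$. Hence $h(Y^z)=(k,e'')$, which proves (*).

Define the height of a non-zero vector to be that of its support. Given a submodule, choose a generating set of least size and, subject to this, with least sum of the lexicographic positions of the heights. Suppose that distinct generators $v_1,v_2$ satisfy $h(v_1)\leq h(v_2)$ coordinatewise. By (*) we may replace $v_2$ by a vector $v_2-\lambda v_1z$, with $\lambda\in\Fp$ and $z\in P$, which is zero or has smaller height. This is a contradiction. So the heights of the generators are distinct and form an antichain.
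\end{proof}

{\em Proof of Theorem~\ref{normal}.}
As $G$ is level-transitive, the orbits of $N$ on $X^n$ all have the same size $p^{t_n}$, and the sequence $t_n$ is non-decreasing.

(1) Suppose that $t_n=t_k$ for all $n\geq k$. If $w$ lies below $v\in X^k$, then the stabiliser $N_w$ is contained in $N_v$ and has the same index in $N$, so $N_w=N_v$. Thus $\St_N(k)=1$, and $N$ is finite. So in case (1) we have $t_n\to\infty$.

The homomorphism $g\mapsto\sum_{u\in X^n}\ell(g|_u)\,u$ from $\St_G(n)$ to $P_n$ has kernel $\St_G(n+1)$, and carries conjugation by $G$ to the module action. So its image is a $G$-submodule $M_n$ of dimension $b_n(G)$. Since $[\St_G(n),N]\leq\St_N(n)$, the image of $\St_N(n)$ contains $[M_n,N]$. Hence $b_n(G)-b_n(N)$ is at most $\dim_{\Fp}M_n/[M_n,N]$, which is at most the number of generators of $M_n$ as an $N$-module.

Now $P_n$ is the direct sum of $p^{n-t_n}$ transitive permutation modules for $N$, and $M_n$ has a filtration whose factors embed in these summands, one in each. By Lemma~\ref{gens},
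$$0\leq b_n(G)-b_n(N)\leq p^{n-t_n}\omega(t_n)=o(p^n).$$
Summing over the levels gives $\log_p|\pi_n(G):\pi_n(N)|=o(p^n)$, so $\hdim N=\hdim G$.

(2), (3) By (1), we may assume that $N$ is finite. Its centraliser in $G$ is then open. So there is $k$ such that $\St_G(k)$ centralises $N$ and $t_k\geq1$. For $g\in\St_G(k)$, $z\in N$ and $v\in X^k$, comparing the sections of $gz=zg$ at $v$ gives
$$g|_{v^z}=(z|_v)^{-1}\,g|_v\,z|_v.$$
Thus the sections of $g$ at the vertices of $X^k$ are determined by those at one vertex from each $N$-orbit. There are at most $p^{k-1}$ such orbits.

It follows that $b_{n+k}(G)\leq p^{k-1}p^n$ for all $n$, so $\hdim G\leq1/p$, and case (2) cannot arise. If $G$ is self-similar then all these sections lie in $G$, so $b_{n+k}(G)\leq p^{k-1}b_n(G)$. By Lemma~\ref{dim}(i), $\hdim G\leq(\hdim G)/p$. Hence $\hdim G=0=\hdim N$. $\Box$

\section{Further remarks and questions}\label{sect:further}

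\begin{remark}
\begin{enumerate}
\item The dimension in Theorem~\ref{main} cannot equal $1$. By Lemma~\ref{dim}(i), a closed self-similar group of dimension $1$ has $b_n=p^n$ for all $n$, so it is $W$. The same lemma shows that if $\hdim G>1-p^{-n}$ then $\pi_{n+1}(G)=\pi_{n+1}(W)$. So our examples can be chosen to agree with $W$ on any given number of levels.
\item Noseda and Snopce \cite[Question 4]{ns} asked whether free pro-$p$ groups of finite rank have faithful self-similar actions on $T$. For self-replicating actions, the infinite rank in Theorem~\ref{main} is forced: the last two paragraphs of Section~\ref{sect:free} show that a closed self-replicating subgroup of $W$ which is a non-abelian free pro-$p$ group has infinite rank.
\item Each group $G_j$ in Section~\ref{sect:free} is weakly branch, since it contains $v*r$ for every vertex $v$ and every writer $r$. Thus a descending chain of self-similar weakly branch groups, with dimensions bounded away from $0$, can have a free intersection.
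\end{enumerate}
\end{remark}

Our construction gives no control over the number of generators, and only approximate control over the dimension. We therefore leave the following undecided.

\begin{question}
\begin{enumerate}
\item Is every topologically finitely generated closed self-similar subgroup of $W$ of positive dimension weakly branch?
\item Is every number in $(0,1)$ the dimension of a self-replicating free pro-$p$ subgroup of $W$?
\item If $G\leq W$ is closed and self-similar, is every number between $0$ and $\hdim G$ the dimension of a closed subgroup of $G$?
\end{enumerate}
\end{question}

A positive answer to (3) is stated in \cite{fa2}, but its proof depends on Lemma 5.1 of that paper, and does not apply to the groups of Theorem~\ref{main}.

\end{document}
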